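\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\AD}{\textsf{AD}}

\begin{document}
\title{The Finite Successors of a Regular Suslin Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under $\AD^+$, we compute the cofinality of $\delta^{+n}$ for every regular Suslin cardinal $\delta$ and every $n<\omega$. In particular, the three consecutive measurable cardinals that Apter, Jackson and L\"owe found at each inaccessible Suslin cardinal are never followed by a fourth regular cardinal.
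\end{abstract}

Our background theory is $\textsf{ZF}+\textsf{DC}+\AD^+$. Beyond the facts about Suslin cardinals quoted in Section 1, the proofs use only $\AD$ and $\textsf{DC}$. We ask how long a run of consecutive regular cardinals can be when it contains a Suslin cardinal.

The first case of this question is classical. Under $\AD$, Solovay showed that $\omega_1$ and $\omega_2$ are measurable, and Martin showed that $\cof(\omega_n)=\omega_2$ for all $n\geq 2$ (see \cite{Kechris}). Kleinberg \cite{Kleinberg} derived this pattern from the strong partition property of $\omega_1$ and the computation of its club ultrapower. Jackson's theory of descriptions \cite{Delta5,Handbook} determines the cardinal structure around the projective ordinals, but it does not reach the first inaccessible Suslin cardinal. For an arbitrary (weakly) inaccessible Suslin cardinal $\delta$, Apter, Jackson and L\"owe \cite{AJL} proved a polarized partition property which makes $\delta$, $\delta^+$ and $\delta^{++}$ measurable. Longer runs have only recently been shown consistent with $\textsf{ZF}$: Goldberg and Sargsyan \cite{GS} obtain infinitely many consecutive measurable cardinals in a Nairian model, starting at $\Theta$. As far as we know, it is open whether there can be four consecutive regular cardinals below $\Theta$. The obvious candidate is $\delta,\delta^+,\delta^{++},\delta^{+++}$, and we rule it out.

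\begin{theorem}\label{main}
Let $\delta$ be an uncountable regular Suslin cardinal.
\begin{enumerate}
\item If $\delta$ is a successor cardinal, then $\cof(\delta^{+n})=\delta^+$ for $1\leq n<\omega$.
\item If $\delta$ is a limit cardinal, then $\cof(\delta^{+n})=\delta^{++}$ for $2\leq n<\omega$.
\item If $\delta$ is a limit cardinal, $\mu$ is any measure on $\delta$, and $\rho=j_\mu(\delta)$, then $\cof(\rho^+)=\delta^+$ and $\cof(\rho^{+n})=\delta^{++}$ for $2\leq n<\omega$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{runs}
A run of consecutive infinite regular cardinals which contains a Suslin cardinal has length at most three. The runs of length three are $\omega,\omega_1,\omega_2$ and the triples $\delta,\delta^+,\delta^{++}$ for $\delta$ an inaccessible Suslin cardinal.
\end{corollary}

Parts (2) and (3) apply, for example, to the Kleene ordinal and to $\boldsymbol{\delta}^2_1$ in $L(\R)$. Part (1) is known in the projective hierarchy. Our proof of it does not use the strong partition property of $\delta$, which is only conjectured in this generality (see \cite{Sargsyan}). We do not settle the question for arbitrary runs below $\Theta$.

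In Section 2 we isolate the notion of a Kunen system and compute the ultrapowers associated with one. The upper bound uses Kunen's trees. The lower bound combines Martin's game for partition properties with his proof that ultrapowers of strong partition cardinals are cardinals (see \cite{Handbook} for all three arguments). The point is that this combination only requires codes for certain bounded functions, and only modulo a measure. Section 3 produces a Kunen system when $\delta$ is a successor, and Section 4 does so when $\delta$ is a limit. The idea of studying the successors of an inaccessible $\delta$ through trees on $\alpha^+$, for $\omega$-club many $\alpha<\delta$, comes from \cite{AJL}, where it is carried out for $\delta^+$ and $\delta^{++}$.

\section{Backgrounds}
\subsection{Basic facts about Suslin cardinals}

We write $\R$ for $\omega^\omega$. Countable sequences of reals are coded by reals in the usual way, and every real $z$ codes a Lipschitz map $z^*:\R\to\R$. A \emph{measure} is a countably complete ultrafilter, and $j_\mu$ is the ultrapower map on the ordinals. For a tree $T$, we obtain $T\rest\gamma$ by restricting the ordinal entries to $\gamma$. If $\prec$ is wellfounded, $|{\prec}|$ is the supremum of the ranks of its points. If $K$ is a wellfounded tree, $|K|$ is the rank of its root, so every ordinal $\leq|K|$ is the rank of a node.

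$S(\alpha)$ is the class of $\alpha$-Suslin sets. It is closed under countable unions and intersections and under continuous images and preimages. $\Delta(\alpha)$ consists of the sets in $S(\alpha)$ whose complements are also in $S(\alpha)$. We count $\omega$ as a Suslin cardinal. The Suslin cardinals are closed below any given Suslin cardinal.

\begin{theorem}[Kunen, Martin; see \cite{Moschovakis}]\label{KM}
If $\prec$ is wellfounded and $\alpha$-Suslin, then $|{\prec}|<\alpha^+$.
\end{theorem}

The next two theorems collect what we need from the classification of the Suslin cardinals and from the theory of scaled pointclasses. They are due to Jackson, Kechris, Martin, Moschovakis, Steel and others. See \cite[Sections 2 and 3]{Handbook}, and also \cite{KKMW,Steel,JSS} for the second one.

\begin{theorem}\label{cofomega}
Let $\alpha$ be a Suslin cardinal of cofinality $\omega$.
\begin{enumerate}
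\item $\alpha^+$ is regular, and the $\omega$-club filter on $\alpha^+$ is a normal measure $U_\alpha$.
\item $\Delta(\alpha)$ is closed under wellordered unions and intersections of length less than $\alpha^+$.
\item If $0<\beta<\alpha^+$, there is a surjection from $\R$ onto $\beta$ whose fibers are in $\Delta(\alpha)$.
\item $S(\alpha)$ has universal sets, and the ranks of the wellfounded $\alpha$-Suslin relations are cofinal in $\alpha^+$.
\item There are a tree $T$ on $\omega\times\alpha^+$ and a surjection $\varphi:p[T]\to\alpha^+$ which is bounded on every $\boldsymbol{\Sigma}^1_1$ subset of $p[T]$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{regular}
Let $\delta$ be an uncountable regular Suslin cardinal. If $\delta$ is a successor cardinal, then its predecessor is a Suslin cardinal of cofinality $\omega$. If $\delta$ is a limit cardinal, then it is a limit of Suslin cardinals, the $\omega$-club filter on $\delta$ is a normal measure, and there is a nonselfdual pointclass $\Gamma$ such that:
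\begin{enumerate}
\item $\Gamma$ is closed under $\forall^{\R}$, $\wedge$ and $\vee$, and has the scale property;
\item $\Delta=\Gamma\cap\check{\Gamma}$ is equal to $\bigcup_{\beta<\delta}S(\beta)$, and so is closed under real quantifiers;
\item every prewellordering in $\Delta$ has length less than $\delta$, and there is a $\Gamma$-norm from a $\Gamma$-complete set onto $\delta$.
\end{enumerate}
\end{theorem}

Given a surjection $\varphi:P\to\delta$ with $P\subseteq\R$, let $P_\beta=\{u\in P:\varphi(u)\leq\beta\}$, and let $\leq_\beta$ be the prewellordering that $\varphi$ induces on $P_\beta$. We use the Coding Lemma and its uniform version in the following form.

\begin{theorem}[Moschovakis; see \cite{KKMW,Handbook}]\label{coding}
Let $\varphi:P\to\delta$ be a surjection.
\begin{enumerate}
\item For each relation $W$ on $\beta+1$, the pullback of $W$ under $\varphi$ is projective in $\leq_\beta$.
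\item There is a surjection $x\mapsto A_x$ from $\R$ onto $\mathcal{P}(\delta)$ such that for each $\beta<\delta$, the set $\{x:\beta\in A_x\}$ is projective in $\leq_{\beta+1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{knownregular}
Let $\delta$ be an uncountable regular Suslin cardinal.
\begin{enumerate}
\item \textup{(Kechris; see \cite{Handbook})} $\delta^+$ is regular.
\item \textup{(Apter, Jackson, L\"owe \cite{AJL})} If $\delta$ is a limit cardinal, then $\delta^{++}$ is regular.
\end{enumerate}
\end{theorem}

\subsection{Kunen trees}

A \emph{continuous family of trees on $\eta$} is a family $\langle K_z:z\in\R\rangle$ of nonempty trees on $\eta$ such that $\{z:s\in K_z\}$ is clopen for each $s\in\eta^{<\omega}$. The following construction is Kunen's.

\begin{lemma}\label{attempts}
Let $A$ be a tree on $\omega\times\eta$ and $S$ a tree on $\omega\times\omega\times\omega\times\eta$, where $\eta\geq\omega$. There is a continuous family $K=K(A,S)$ of trees on $\eta$, uniformly definable from $A$ and $S$, with the following property. Suppose the relation $p[S_{z^*(x)}]$ is wellfounded for every $x\in p[A]$. Then $K_z$ is wellfounded, and whenever $\omega\leq\gamma\leq\eta$ and $x\in p[A\rest\gamma]$,
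\[
\bigl|\,p[S_{z^*(x)}\rest\gamma]\,\bigr|\leq|K_z\rest\gamma|.
\]
\end{lemma}
\begin{proof}
$K_z$ is the tree of attempts to build $(x,f)\in[A]$, reals $u_k$, and sequences $h_k\in\eta^\omega$ such that $(z^*(x),u_{k+1},u_k,h_k)\in[S]$ for all $k$. By stage $n$, a node has listed, in some fixed order, the first $n$ entries of $x,f,u_0,\dots,u_n,h_0,\dots,h_{n-1}$. Whether it belongs to $K_z$ depends on finitely much of $z$. An infinite branch gives $x\in p[A]$ and a descending sequence in $p[S_{z^*(x)}]$, so $K_z$ is wellfounded.

Fix $(x,f)\in[A\rest\gamma]$. To a descending chain $u_0,\dots,u_n$ in $p[S_{z^*(x)}\rest\gamma]$, assign the stage $n$ node obtained from $x$, $f$, and the leftmost witnesses $h_k\in\gamma^\omega$. Properly extending the chain properly extends the node. So the rank of $u_0$ is at most $|K_z\rest\gamma|$.
\end{proof}

\section{Kunen systems}
\subsection{Definitions and notations}

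\begin{definition}[Kunen system]\label{system}
A Kunen system consists of
\begin{itemize}
\item a set $I$ of Suslin cardinals of cofinality $\omega$, and a measure $\mu_0$ on $X_0=\{(i,\alpha):i<\alpha\in I\}$;
\item a sequence $\langle K^\alpha,D_\alpha:\alpha\in I\rangle$, where $K^\alpha$ is a continuous family of trees on $\alpha^+$, and $D_\alpha\in U_\alpha$ consists of ordinals above $\alpha$.
\end{itemize}
Call a real $z$ \emph{good} if $K^\alpha_z$ is wellfounded for every $\alpha\in I$. We require the following.
\begin{enumerate}
\item[\textup{(K1)}] Suppose $f(\alpha,\gamma)<\alpha^+$ for all $\alpha\in I$ and $\gamma<\alpha^+$. Then there is a good $z$ such that for $\mu_0$-almost all $(i,\alpha)$,
\[
f(\alpha,\gamma)<|K^\alpha_z\rest\gamma|\quad\text{for all }\gamma\in D_\alpha\cup\{\alpha\}.
\]
\item[\textup{(K2)}] There is a family $\langle\ell_x:x\in\R\rangle$ of functions on $X_0$ with $\ell_x(i,\alpha)<\alpha$ such that each set $\{x:\ell_x(i,\alpha)=\xi\}$ is in $\Delta(\alpha)$, and every function $\ell$ with $\ell(i,\alpha)<\alpha$ agrees $\mu_0$-almost everywhere with some $\ell_x$.
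\end{enumerate}
\end{definition}

Fix a Kunen system for the rest of this section. Let $X_n$ be the set of tuples
\[
p=(i,\alpha,\gamma_1,\dots,\gamma_n),\qquad\text{where }(i,\alpha)\in X_0\text{ and }\alpha<\gamma_1<\dots<\gamma_n<\alpha^+.
\]
We call $\alpha_p=\alpha$ the \emph{floor} of $p$. The \emph{top} of $p$ is its last entry $t(p)$, so $t(p)=\alpha_p$ when $n=0$. Define measures $\mu_n$ on $X_n$ by
\[
B\in\mu_{n+1}\iff\bigl\{p:\{\gamma:p^\frown\gamma\in B\}\in U_{\alpha_p}\bigr\}\in\mu_n.
\]
Finally, let
\[
\kappa_0=[p\mapsto\alpha_p]_{\mu_0},\qquad\kappa_{n+1}=[p\mapsto\alpha_p^+]_{\mu_n}.
\]

\begin{theorem}\label{computation}
For all $n<\omega$, $\kappa_{n+1}=\kappa_n^+$. For all $n\geq2$, $\cof(\kappa_n)=\cof(\kappa_2)$. Moreover, $\cof(\kappa_1)$ and $\cof(\kappa_2)$ depend only on the projection of $\mu_0$ to $I$.
\end{theorem}

\subsection{The computation}

\begin{lemma}\label{top}
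$[t]_{\mu_n}=\kappa_n$.
\end{lemma}
\begin{proof}
For $n=0$ this is the definition. Suppose $\ell(p^\frown\gamma)<\gamma$ on $X_{n+1}$. By normality, for each $p\in X_n$ there is a unique $G(p)<\alpha_p^+$ such that $\ell(p^\frown\gamma)=G(p)$ for $U_{\alpha_p}$-almost all $\gamma$. The map $[\ell]_{\mu_{n+1}}\mapsto[G]_{\mu_n}$ is an isomorphism of $[t]_{\mu_{n+1}}$ with $\kappa_{n+1}$.
\end{proof}

Suppose $F$ is a function on $X_n$ with $F(p)<\alpha_p^+$. At most $\alpha$ tuples have floor $\alpha$ and a given top, so
\begin{equation}\label{sup}
f_F(\alpha,\gamma)=\sup\{F(p):\alpha_p=\alpha,\ t(p)=\gamma\}<\alpha^+.
\end{equation}

\begin{lemma}\label{upper}
Let $F$ be as above. There is a good $z$ such that for every $G$ with $[G]_{\mu_n}\leq[F]_{\mu_n}$, there are $k<\omega$ and functions $\ell_1,\dots,\ell_k<t$ such that for $\mu_n$-almost all $p$,
\[
G(p)\text{ is the rank of }\langle\ell_1(p),\dots,\ell_k(p)\rangle\text{ in }K^{\alpha_p}_z\rest t(p).
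\]
Consequently $\kappa_{n+1}\leq\kappa_n^+$.
\end{lemma}
\begin{proof}
Apply (K1) to $f_F$. Almost every $p$ has $t(p)\in D_{\alpha_p}\cup\{\alpha_p\}$, so almost everywhere $G(p)$ is the rank of a node of $K_z^{\alpha_p}\rest t(p)$. Take the least such node, ordering first by length and then lexicographically. Its length is almost everywhere a constant $k$, and its entries give $\ell_1,\dots,\ell_k$. The map $[G]\mapsto\langle[\ell_1],\dots,[\ell_k]\rangle$ is well defined and injective. By Lemma \ref{top}, it maps $[F]+1$ into $\kappa_n^{<\omega}$.
\end{proof}

For the lower bound we need simple codes for certain functions.

\begin{lemma}\label{ranks}
Let $\alpha\in I$, $\beta,\gamma<\alpha^+$, and $s\in\gamma^{<\omega}$. The set of $z$ such that $s$ is in the wellfounded part of $K^\alpha_z\rest\gamma$ and has rank $\beta$ there is in $\Delta(\alpha)$.
\end{lemma}
\begin{proof}
Let $R(s,\beta)$ be the corresponding set for rank at most $\beta$. Then
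\[
R(s,\beta)=\{z:s\in K^\alpha_z\}\cap\bigcap_{\xi<\gamma}\Bigl(\{z:s^\frown\xi\notin K_z^\alpha\}\cup\bigcup_{\beta'<\beta}R(s^\frown\xi,\beta')\Bigr).
\]
Now use induction on $\beta$ and Theorem \ref{cofomega}(2).
\end{proof}

\begin{lemma}\label{names}
For each $n$ there is a family $\langle\ell^n_x:x\in\R\rangle$ of total functions on $X_n$ such that
\begin{enumerate}
\item $\ell^n_x(p)\leq t(p)$, and $\{x:\ell^n_x(p)=\xi\}\in\Delta(\alpha_p)$ for all $p$ and $\xi$;
\item every ordinal $\leq\kappa_n$ has the form $[\ell^n_x]_{\mu_n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We reserve one value of the first digit of $x$ for the function $t$, which represents $\kappa_n$. It remains to represent the smaller ordinals. For $n=0$, use (K2).

Given the family for $n$, let the rest of $x$ code a tuple $(z,x_1,\dots,x_k)$. For $p^\frown\gamma\in X_{n+1}$, let $s=\langle\ell^n_{x_1}(p),\dots,\ell^n_{x_k}(p)\rangle$. If $s$ is in the wellfounded part of $K_z^{\alpha_p}\rest t(p)$ and has rank less than $\gamma$, let $\ell^{n+1}_x(p^\frown\gamma)$ be that rank. Otherwise let it be $0$. Then (1) follows from Lemma \ref{ranks}, by taking unions over the at most $\alpha_p$ possibilities for $s$. For (2), a function $\ell<t$ on $X_{n+1}$ agrees almost everywhere with some $p^\frown\gamma\mapsto G(p)$, as in Lemma \ref{top}. Apply Lemma \ref{upper} with $F=G$, and apply the induction hypothesis to $\ell_1,\dots,\ell_k$.
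\end{proof}

For $\alpha\in I$ and $\gamma<\alpha^+$, let $\gamma^\dagger$ be the least element of $D_\alpha$ above $\gamma$. For any real $z$, define a function $e^\alpha_z$ on an initial segment of $\alpha^+$ as follows. Let $e_z^\alpha(0)=\alpha$, take suprema at limits, and let
\[
e^\alpha_z(\xi+1)=\beta+|K^\alpha_z\rest\beta|+1,\qquad\text{where }\beta=e^\alpha_z(\xi)^\dagger.
\]
The recursion stops if $K_z^\alpha\rest\beta$ is illfounded. The function $e^\alpha_z$ is strictly increasing, has values below $\alpha^+$, and is total if $z$ is good.

\begin{lemma}\label{tables}
Let $\alpha\in I$ and $\xi<\alpha^+$.
\begin{enumerate}
\item For each $\gamma<\alpha^+$, $\{z:e_z^\alpha(\xi)=\gamma\}\in\Delta(\alpha)$.
\item If $Z\in S(\alpha)$ and $e_z^\alpha(\xi)$ is defined for all $z\in Z$, then $\sup_{z\in Z}e^\alpha_z(\xi)<\alpha^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts go by induction on $\xi$. The statement $e^\alpha_z(\xi)=\gamma$ is built from earlier instances and the sets of Lemma \ref{ranks} by quantifying over ordinals $\leq\gamma$. This gives (1).

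The limit case of (2) follows from the regularity of $\alpha^+$. Suppose $e^\alpha_z(\xi+1)$ is defined on $Z$, and let $\eta<\alpha^+$ bound $e^\alpha_z(\xi)$ on $Z$. Fix a surjection $\pi:\R\to(\eta^\dagger)^{<\omega}$ with fibers in $\Delta(\alpha)$. Put $(z,u)\prec(z',u')$ iff $z=z'\in Z$ and, for some $\gamma\leq\eta$,
\[
e_z^\alpha(\xi)=\gamma\quad\text{and}\quad\pi(u')\subsetneq\pi(u)\in K^\alpha_z\rest\gamma^\dagger.
\]
This relation is wellfounded, and it is $\alpha$-Suslin by (1) and Theorem \ref{cofomega}(2). Its rank bounds $|K_z^\alpha\rest e^\alpha_z(\xi)^\dagger|$ for all $z\in Z$. So we are done by Theorem \ref{KM}.
\end{proof}

\begin{proposition}\label{lower}
There is no injection from $\kappa_{n+1}$ into $\kappa_n$.
\end{proposition}
\begin{proof}
Suppose $H:\kappa_{n+1}\to\kappa_n$ is injective. Wellorder $X_n$ first by floor, then by top, and then lexicographically. For each $\alpha\in I$, order lexicographically the triples $(p,\beta,m)$ with $\alpha_p=\alpha$, $\beta\leq t(p)+1$ and $m<\omega$. Let $\iota(p,\beta,m)$ be the rank of $(p,\beta,m)$ in this order. Note that $\iota(p,\beta,m)<\alpha^+$.

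A \emph{position} is a triple $q=(p,j,m)\in X_n\times2\times\omega$, and its floor is $\alpha_p$. We order positions lexicographically. Each real $a$ codes a triple $(z,x_0,x_1)$. Put
\[
\beta^0_a(p)=\ell^n_{x_0}(p),\qquad\beta^1_a(p)=\max\bigl(\ell^n_{x_1}(p),\,\ell^n_{x_0}(p)+1\bigr),
\]
and
\[
v_a(p,j,m)=e_z^{\alpha_p}\bigl(\iota(p,\beta^j_a(p),m)\bigr)
\]
when this is defined. Since $\beta^0_a<\beta_a^1$ everywhere, the following hold for every real $a$. Among the positions of floor $\alpha$, the domain of $v_a$ is an initial segment, and $v_a$ is strictly increasing on it. In particular, if $v_a(q)=\gamma$, then $q$ is among the first $\gamma+1$ positions of its floor. By Lemmas \ref{names} and \ref{tables}(1), $\{a:v_a(q)=\gamma\}\in\Delta(\alpha)$ when $q$ has floor $\alpha$.

Consider the game in which I plays a real $a$ and II plays a real $b$. Suppose there is a least position $q$ at which $v_a(q)$ or $v_b(q)$ is undefined. Then I loses if $v_a(q)$ is undefined, and II loses otherwise. If there is no such position, let
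\[
F_j(p)=\sup_{m<\omega}\max\bigl(v_a(p,j,m),v_b(p,j,m)\bigr)\qquad(j=0,1).
\]
In this case II wins iff $H([F_0]_{\mu_n})<H([F_1]_{\mu_n})$. Fix a winning strategy for one of the players. Let $\tau$ be the continuous map taking the opponent's real to the winner's real.

\medskip
\noindent\textbf{Claim.} \textit{There is a strictly increasing $\Phi:\kappa_n+1\to\kappa_{n+1}$ such that whenever $\zeta_0<\zeta_1\leq\kappa_n$, some run according to the strategy has all values defined and satisfies $[F_j]_{\mu_n}=\Phi(\zeta_j)$ for $j=0,1$.}

\begin{proof}
For a position $q$ of floor $\alpha$ and $\gamma<\alpha^+$, let
\[
Y_{q,\gamma}=\{c:v_c(q')\text{ is defined for all }q'\leq q,\text{ and }v_c(q)\leq\gamma\}.
\]
There are at most $\alpha$ positions of floor less than $\alpha$, and their possible values are less than $\alpha$. At floor $\alpha$, only the condition $v_c(q)\leq\gamma$ matters. So $Y_{q,\gamma}\in\Delta(\alpha)$, and $\tau[Y_{q,\gamma}]\in S(\alpha)$.

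Whichever player is the winner, $v_{\tau(c)}(q)$ is defined for all $c\in Y_{q,\gamma}$. Write $q=(p,j,m)$, and split the reals $d\in\tau[Y_{q,\gamma}]$ according to the value of $\beta^j_d(p)$. There are at most $\alpha$ pieces, and each is $\alpha$-Suslin. By Lemma \ref{tables}(2), the values $v_{\tau(c)}(q)$ for $c\in Y_{q,\gamma}$ are bounded below $\alpha^+$. Hence
\[
g(\alpha,\gamma)=\sup\{v_{\tau(c)}(q):q\text{ is among the first }\gamma+1\text{ positions of floor }\alpha,\ c\in Y_{q,\gamma}\}
\]
is less than $\alpha^+$. It is nondecreasing in $\gamma$. Let $z$ be given by (K1) for $g$. For almost all floors $\alpha$ and all $\xi<\alpha^+$,
\begin{equation}\label{fast}
g(\alpha,e^\alpha_z(\xi))<e_z^\alpha(\xi+1).
\end{equation}
For $\ell\leq t$, define
\[
\Phi([\ell]_{\mu_n})=\Bigl[p\mapsto\sup_{m<\omega}e_z^{\alpha_p}\bigl(\iota(p,\ell(p),m)\bigr)\Bigr]_{\mu_n}.
\]
By Lemma \ref{top}, $\Phi$ has domain $\kappa_n+1$. It is strictly increasing because $\iota$ and the functions $e^\alpha_z$ are.

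Given $\zeta_0<\zeta_1\leq\kappa_n$, choose $x_j$ with $[\ell^n_{x_j}]=\zeta_j$, and let the opponent play the real $c$ coding $(z,x_0,x_1)$. Then $[\beta_c^j]=\zeta_j$. As $z$ is good, $v_c$ is total, and therefore so is $v_{\tau(c)}$. If $\alpha_p$ satisfies (\ref{fast}), then
\[
v_{\tau(c)}(p,j,m)\leq g\bigl(\alpha_p,v_c(p,j,m)\bigr)<v_c(p,j,m+1).
\]
So $F_j(p)=\sup_mv_c(p,j,m)$ almost everywhere. That is, $[F_j]=\Phi(\zeta_j)$.
\end{proof}

If II is the winner, then $H\circ\Phi$ is a strictly increasing map from $\kappa_n+1$ into $\kappa_n$. If I is the winner, then $H\circ\Phi$ is strictly decreasing, because $H$ is injective. Both are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{computation}]
Lemma \ref{upper} and Proposition \ref{lower} give $\kappa_{n+1}=\kappa_n^+$. Let $\nu$ be the projection of $\mu_0$ to $I$. Define a measure $\nu_1$ on pairs by putting $B\in\nu_1$ iff $\{\gamma:(\alpha,\gamma)\in B\}\in U_\alpha$ for $\nu$-almost all $\alpha$. For $n\geq1$, the map $p\mapsto(\alpha_p,t(p))$ projects $\mu_n$ to $\nu_1$. The induced map from $[(\alpha,\gamma)\mapsto\alpha^+]_{\nu_1}$ to $\kappa_{n+1}$ is order preserving, and it is cofinal by (\ref{sup}). In the same way, $[\alpha\mapsto\alpha^+]_\nu$ embeds cofinally into $\kappa_1$. The statements about cofinalities follow.
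\end{proof}

\section{The $\delta=\lambda^+$ case}

Let $\lambda$ be a Suslin cardinal of cofinality $\omega$.

\begin{proposition}\label{successor}
There is a Kunen system with $I=\{\lambda\}$ and $\mu_0$ principal.
\end{proposition}
\begin{proof}
Theorem \ref{cofomega}(3) gives (K2). For (K1), let $T$ and $\varphi$ be as in Theorem \ref{cofomega}(5). Let $S$ be a tree on $\omega\times\omega\times\omega\times\lambda$ such that every $\lambda$-Suslin relation has the form $p[S_d]$.

Let $Q$ consist of all reals $0^\frown x$, together with the reals $1^\frown\langle x_k:k<\omega\rangle$ such that every $x_k$ is in $p[T]$. For $x\in Q$, let $\|x\|$ be $0$ in the first case and $\sup_k\varphi(x_k)$ in the second. Let $A$ be the natural tree on $\omega\times\lambda^+$ projecting to $Q$. Reals of the first kind are in $p[A\rest\omega]$. For infinite $\gamma$, a real of the second kind is in $p[A\rest\gamma]$ if every $x_k$ is in $p[T\rest\gamma]$. Let $K^\lambda=K(A,S)$. Let $D_\lambda$ be the set of $\gamma\in(\lambda,\lambda^+)$ of cofinality $\omega$ such that for all $\beta<\gamma$, some $u\in p[T\rest\gamma]$ has $\varphi(u)\geq\beta$. Since $\lambda^+$ is regular, $D_\lambda\in U_\lambda$.

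Given $f$, we may assume that $f(\lambda,\gamma)$ is nondecreasing in $\gamma$ and that $f(\lambda,0)=f(\lambda,\lambda)$. Let I play $x$ and II play $d$. Player II wins iff $x\notin Q$, or $p[S_d]$ is wellfounded and $|p[S_d]|>f(\lambda,\|x\|)$. A winning strategy for I would have as its range a $\boldsymbol{\Sigma}^1_1$ subset of $Q$. Then $\|x\|$ would be bounded on that range, and II could defeat the strategy by Theorem \ref{cofomega}(4). So some $z^*$ is a winning strategy for II. By Lemma \ref{attempts}, $z$ is good.

If $\gamma\in D_\lambda$, there is $x\in p[A\rest\gamma]$ with $\|x\|\geq\gamma$, and so $f(\lambda,\gamma)<|K_z^\lambda\rest\gamma|$. For $\gamma=\lambda$, use a real of the first kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Theorem \ref{regular}, $\delta=\lambda^+$ for some such $\lambda$. In the system just constructed, $\kappa_0=\lambda$, so $\kappa_{n+1}=\delta^{+n}$. For $n\geq1$, Theorems \ref{computation} and \ref{knownregular}(1) give $\cof(\delta^{+n})=\cof(\delta^+)=\delta^+$.
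\end{proof}

\section{The Limit Case}

Now let $\delta$ be an inaccessible Suslin cardinal, and let $U$ be the $\omega$-club measure on $\delta$. Proposition \ref{successor} applies separately to each Suslin cardinal $\alpha<\delta$ of cofinality $\omega$. To get a Kunen system, we must choose the trees uniformly in $\alpha$, and find one real $z$ which works for almost all $\alpha$.

\subsection{Uniform trees}

Let $\Gamma$ and $\Delta$ be as in Theorem \ref{regular}, and let $\varphi:P\to\delta$ be a surjective $\Gamma$-norm on a $\Gamma$-complete set. All norms are taken to be onto an ordinal. The following boundedness property is used repeatedly:
\begin{equation}\label{bounded}
\text{a $\Gamma$-norm is bounded below $\delta$ on every $\Delta$ subset of its domain.}
\end{equation}
Indeed, the values of the norm are less than $\delta$. The induced prewellordering of a $\Delta$ subset is in $\Delta$, so the set of values there has order type less than $\delta$, and $\delta$ is regular.

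The sets
\[
G^+=\{(v,u):v\in P\wedge u\in P_{\varphi(v)}\},\qquad G^-=\{(v,u):v\in P\wedge u\notin P_{\varphi(v)}\}
\]
are in $\Gamma$. Let $T$, $T^+$, $T^-$ be the trees of $\Gamma$-scales on $P$, $G^+$, $G^-$.

\begin{lemma}\label{closure}
For every infinite $\beta<\delta$ there is a Suslin cardinal $\beta'\in(\beta,\delta)$ of cofinality $\omega$ such that
\begin{enumerate}
\item $P_\beta\subseteq p[T\rest\beta']$ and $G^\pm\cap(P_\beta\times\R)\subseteq p[T^\pm\rest\beta']$;
\item every set projective in $\leq_\beta$ and finitely many $\beta$-Suslin sets is in $\Delta(\beta')$;
\item for every $B\in S(\beta)$ there is a Lipschitz $r$ with $B=r^{-1}[P]=r^{-1}[P_{\beta'}]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Suslin cardinals of cofinality $\omega$ are cofinal in $\delta$, and we check that all sufficiently large ones work. For (1), apply (\ref{bounded}) to the norms of the three scales. The sets in (2) and their complements are all Lipschitz reducible to a single $B_0\in\Delta$, which gives (2). By Wadge's lemma, there is a Lipschitz reduction $r_0$ of $B_0$ to $P$. The set $r_0[B_0]$ is in $\Delta$, so $\varphi$ is bounded on it. This gives (3).
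\end{proof}

Let $I$ be the set of $\alpha\in(\omega,\delta)$ of cofinality $\omega$ which are closed under the map sending $\beta$ to the least such $\beta'$. Then $I\in U$. Each $\alpha\in I$ is a limit of Suslin cardinals, and hence is a Suslin cardinal. The class $\Lambda_\alpha=\bigcup_{\beta<\alpha}S(\beta)$ is closed under Boolean operations and real quantifiers, and $\Lambda_\alpha\subseteq\Delta(\alpha)$.

\begin{definition}\label{codes}
We view each real $c$ as coding a bit $\epsilon$, reals $v_{k,l}$, and Lipschitz maps $r_{k,l}$, for $k,l<\omega$. The relation $\prec_c$ on $\omega\times\R$ is given by
\[
(k,u)\prec_c(l,u')\iff\epsilon=1\ \wedge\ \bigl(v_{k,l},r_{k,l}(\langle u,u'\rangle)\bigr)\in G^+.
\]
We say $c$ is \emph{valid} if every $v_{k,l}$ is in $P$, and \emph{$\alpha$-valid} if in addition $\varphi(v_{k,l})<\alpha$ for all $k,l$. An $\alpha$-valid $c$ is \emph{$\alpha$-full} if $\sup_{k,l}\varphi(v_{k,l})=\alpha$. We say $c$ is \emph{wellfounded} if $\prec_c$ is, and then we write $|c|$ for $|{\prec_c}|$.
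\end{definition}

Identify $\omega\times\R$ with $\R$. Pulling back $T^+$, we get a tree $S$ on $\omega\times\omega\times\omega\times\delta$ such that $p[S_c]={\prec_c}$ for every $c$. By Lemma \ref{closure}(1),
\begin{equation}\label{local}
p[S_c\rest\alpha]={\prec_c}\quad\text{whenever $\alpha\in I$ and $c$ is $\alpha$-valid.}
\end{equation}
In particular, if such a $c$ is wellfounded then $|c|<\alpha^+$.

\begin{lemma}\label{long}
If $\alpha\in I$ and $\beta<\alpha^+$, there is a wellfounded $\alpha$-full $c$ with $|c|\geq\beta$.
\end{lemma}
\begin{proof}
Let $W$ be a wellordering of $\alpha$ of type greater than $\beta$, and let $\langle\alpha_k:k<\omega\rangle$ be cofinal in $\alpha$. By Theorem \ref{coding}(1) and Lemma \ref{closure}(2), the set
\[
B_{k,l}=\{\langle u,u'\rangle:u\in P_{\alpha_k}\wedge u'\in P_{\alpha_l}\wedge\varphi(u)\mathrel{W}\varphi(u')\}
\]
is in $\Lambda_\alpha$. By Lemma \ref{closure}(3), we can choose $r_{k,l}$ and $v_{k,l}\in P$ such that $\alpha_k\leq\varphi(v_{k,l})<\alpha$ and $B_{k,l}=r_{k,l}^{-1}[P_{\varphi(v_{k,l})}]$. Let $c$ code these, with $\epsilon=1$. For $u\in P_{\alpha_k}$, the rank of $(k,u)$ in $\prec_c$ is the rank of $\varphi(u)$ in $W$.
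\end{proof}

\begin{lemma}\label{uniform}
There is a sequence $\langle A^\alpha:\alpha\in I\rangle$, with $A^\alpha$ a tree on $\omega\times\alpha^+$, such that
\begin{enumerate}
\item every $c\in p[A^\alpha]$ is valid and wellfounded;
\item every wellfounded $\alpha$-valid $c$ is in $p[A^\alpha]$;
\item every $\alpha$-valid $c$ with $\epsilon=0$ is in $p[A^\alpha\rest\alpha]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be the set of $(c,y)$ such that, if $y$ codes the sequence $\langle(k_n,u_n):n<\omega\rangle$, then for some $n$,
\[
\bigl(v_{k_{n+1},k_n},\,r_{k_{n+1},k_n}(\langle u_{n+1},u_n\rangle)\bigr)\in G^-.
\]
A valid $c$ with $\epsilon=1$ is wellfounded iff $(c,y)\in E$ for all $y$. Let $T'$ be the tree for $E$ which chooses $n$ and then follows $T^-$. For $\alpha\in I$, let $E^\alpha=\bigcup_{\beta<\alpha}p[T'\rest\beta]$. Then $E^\alpha\subseteq E$. By Lemma \ref{closure}(1), these two sets have the same section at any $\alpha$-valid $c$.

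For $a\in E^\alpha$, let $\beta_a$ be least such that $a\in p[T'\rest\beta_a]$, and let $f_a$ be the leftmost branch of $T'_a\rest\beta_a$. Ordering the tuples $\langle\beta_a,f_a(0),\dots,f_a(n)\rangle$ lexicographically defines a scale $\langle\psi_n:n<\omega\rangle$ on $E^\alpha$. Let $\Sigma$ be the class of countable unions of sets in $\Lambda_\alpha$. It is closed under $\exists^\R$, $\wedge$ and $\vee$.

We check that $\langle\psi_n:n<\omega\rangle$ is a $\Sigma$-scale. Fix an infinite $\beta<\alpha$. The set $p[T'\rest\beta]$ is an initial segment of $E^\alpha$ under $\psi_n$. The restriction of the prewellordering of $\psi_n$ to this set is obtained from $\beta$-Suslin sets by complements and unions of length at most $\beta$. So it is in $\Delta(\beta')\subseteq\Lambda_\alpha$, by Lemma \ref{closure}(2) and Theorem \ref{cofomega}(2). Letting $\beta$ run through a cofinal $\omega$-sequence, we see that the relations $\leq^*_{\psi_n}$ and $<^*_{\psi_n}$ are in $\Sigma$.

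The Second Periodicity Theorem \cite[6C.3]{Moschovakis} now gives a $\forall^\R\Sigma$-scale on
\[
Q^\alpha=\{c:\forall y\ (c,y)\in E^\alpha\}.
\]
That scale is explicitly defined from $\langle\psi_n:n<\omega\rangle$, and therefore from $T'$ and $\alpha$. The cofinal $\omega$-sequence was only used to calculate complexity. The strict prewellorderings of proper initial segments of its norms lie in the dual class $\exists^\R\check{\Sigma}$, which is contained in $S(\alpha)$. By Theorem \ref{KM}, its norms take values below $\alpha^+$. So the tree of this scale is a tree on $\omega\times\alpha^+$ projecting to $Q^\alpha$.

Let $A^\alpha$ search for a branch of $T\rest\alpha$ for each $v_{k,l}$ and, if $\epsilon=1$, for a branch witnessing $c\in Q^\alpha$.
\end{proof}

\subsection{The computation}

Let $\hat{A}^\alpha$ be the product tree on $\omega\times\alpha^+$ such that for infinite $\gamma\leq\alpha^+$, a sequence $\langle c^k:k<\omega\rangle$ is in $p[\hat{A}^\alpha\rest\gamma]$ iff every $c^k$ is in $p[A^\alpha\rest\gamma]$. Let
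\[
K^\alpha=K(\hat{A}^\alpha,S\rest\alpha).
\]
Let $D_\alpha$ be the set of $\gamma\in(\alpha,\alpha^+)$ of cofinality $\omega$ such that for all $\beta<\gamma$, there is an $\alpha$-full $c\in p[A^\alpha\rest\gamma]$ with $|c|\geq\beta$. By Lemmas \ref{long} and \ref{uniform}(2) and the regularity of $\alpha^+$, $D_\alpha\in U_\alpha$.

Given a measure $\mu$ on $\delta$, define $\mu_0$ on $X_0$ by
\[
B\in\mu_0\iff\bigl\{i:\{\alpha:(i,\alpha)\in B\}\in U\bigr\}\in\mu.
\]
The projection of $\mu_0$ to $I$ is $U$.

\begin{proposition}\label{limit}
These objects form a Kunen system, and $\kappa_0=j_\mu(\delta)$.
\end{proposition}
\begin{proof}
Suppose $\ell(i,\alpha)<\alpha$ on $X_0$. By the normality of $U$, there is $\ell':\delta\to\delta$ such that $\ell(i,\alpha)=\ell'(i)$ almost everywhere. As in Lemma \ref{top}, this shows $\kappa_0=j_\mu(\delta)$.

For (K2), let $A_x$ be as in Theorem \ref{coding}(2). Let $\ell_x(i,\alpha)$ be the least $\xi<\alpha$ such that the G\"odel pair $\langle i,\xi\rangle$ is in $A_x$, and $0$ if there is none. For $i,\xi<\alpha$, the set $\{x:\langle i,\xi\rangle\in A_x\}$ is in $\Lambda_\alpha$. So the sets $\{x:\ell_x(i,\alpha)=\xi\}$ are in $\Delta(\alpha)$. If $A_x$ is the graph of $\ell'$, then $\ell_x=\ell$ almost everywhere.

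We turn to (K1). Given $f$, we may assume that $f(\alpha,\gamma)$ is nondecreasing in $\gamma$ and that $f(\alpha,0)=f(\alpha,\alpha)$. We use a game in which the two players build the floor together. Player I plays $x=\langle c^k:k<\omega\rangle$. Let $\langle x_j:j<\omega\rangle$ list, in a fixed order, all the reals $v_{l,m}$ occurring in all the codes $c^k$. Player II plays $w=\langle w_j:j<\omega\rangle$ and a code $d$. The first of the following rules that applies decides the winner.
\begin{enumerate}
\item If some real in the list $x_0,w_0,x_1,w_1,\dots$ is not in $P$, then the player of the first such real loses.
\item If some $c^k$ is not wellfounded, then I loses.
\item If $d$ is not wellfounded, then II loses.
\item Let $\alpha^*=\sup_j\bigl(\max(\varphi(x_j),\varphi(w_j))+1\bigr)$. Then II wins iff $\alpha^*\notin I$ or
\[
\bigl|\,p[S_d\rest\alpha^*]\,\bigr|>f\bigl(\alpha^*,\sup\nolimits_k|c^k|\bigr).
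\]
\end{enumerate}
The last rule makes sense, since each $c^k$ is $\alpha^*$-valid.

\medskip
\noindent\textbf{Claim.} \textit{Player II has a winning strategy.}

\begin{proof}
Suppose $\sigma$ is a winning strategy for I. Fix $j<\omega$ and $\beta<\delta$. The reals $x_j$ produced by $\sigma$ against plays with $w_0,\dots,w_{j-1}\in P_\beta$ form a $\Delta$ subset of $P$. By (\ref{bounded}), they all lie in $P_{b(j,\beta)}$ for some least $b(j,\beta)<\delta$. Choose $\alpha\in I$ closed under $b$. Fix $w$ such that the ordinals $\varphi(w_j)$ are less than $\alpha$ and cofinal in it.

Let $d$ be any real, and let $\langle c^k(d):k<\omega\rangle$ be the response of $\sigma$ to $(w,d)$. Each $c^k(d)$ is $\alpha$-valid, so $\alpha^*=\alpha$. Each $c^k(d)$ is wellfounded by rule (2). The disjoint union of the relations $\prec_{c^k(d)}$, over all $k$ and all reals $d$, is therefore wellfounded. It is $\alpha$-Suslin by (\ref{local}) and the continuity of $\sigma$. By Theorem \ref{KM}, some $\eta<\alpha^+$ bounds all the ordinals $|c^k(d)|$. By Lemma \ref{long}, there is a wellfounded $\alpha$-valid $d$ with $|d|>f(\alpha,\eta)$. By (\ref{local}), the play $(w,d)$ defeats $\sigma$.
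\end{proof}

Fix a winning strategy for II, and let $z^*$ be the map $x\mapsto d$ that it determines. We let II play one digit of $w$ and one digit of $d$ in each round, so $z^*$ is Lipschitz. If $\alpha\in I$ and $x\in p[\hat{A}^\alpha]$, then all the $c^k$ are valid and wellfounded. So $z^*(x)$ is wellfounded, and hence so is $p[S_{z^*(x)}\rest\alpha]$. By Lemma \ref{attempts}, $z$ is good.

As in the Claim, there is a function $b':\omega\times\delta\to\delta$ such that the strategy plays $w_j\in P_{b'(j,\beta)}$ whenever $x_0,\dots,x_j\in P_\beta$. Almost every $\alpha\in I$ is closed under $b'$. Fix such an $\alpha$, and note that $\alpha^*=\alpha$ whenever I plays $\alpha$-full codes.

If $\gamma\in D_\alpha$, we can choose $\alpha$-full codes $c^k\in p[A^\alpha\rest\gamma]$ with $\sup_k|c^k|\geq\gamma$. If $\gamma=\alpha$, we choose $\alpha$-full codes with $\epsilon=0$. These lie in $p[A^\alpha\rest\alpha]$ by Lemma \ref{uniform}(3). In both cases $x=\langle c^k:k<\omega\rangle$ is in $p[\hat{A}^\alpha\rest\gamma]$. By rule (4) and Lemma \ref{attempts},
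\[
f(\alpha,\gamma)\leq f\bigl(\alpha,\sup\nolimits_k|c^k|\bigr)<\bigl|\,p[S_{z^*(x)}\rest\alpha]\,\bigr|\leq|K^\alpha_z\rest\gamma|.
\]
This proves (K1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
First take $\mu$ to be principal. Then $\kappa_0=\delta$, so $\kappa_n=\delta^{+n}$ by Theorem \ref{computation}. By Theorem \ref{knownregular}, $\cof(\kappa_1)=\delta^+$ and $\cof(\kappa_n)=\cof(\kappa_2)=\delta^{++}$ for $n\geq2$. This is (2).

For arbitrary $\mu$, we have $\kappa_n=\rho^{+n}$. The projection of $\mu_0$ to $I$ is still $U$. By Theorem \ref{computation}, the cofinalities of the $\kappa_n$ for $n\geq1$ are the same as in the principal case. This is (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{runs}]
By Theorem \ref{main}(1) for $\omega_1$, the maximal run through $\omega$ or $\omega_1$ is $\omega,\omega_1,\omega_2$. Let $\delta>\omega_1$ be a regular Suslin cardinal. If $\delta$ is a successor, then its predecessor has cofinality $\omega$ and $\delta^{++}$ is singular, so the maximal run through $\delta$ is $\delta,\delta^+$. If $\delta$ is a limit, then the run begins at $\delta$. By Theorems \ref{knownregular} and \ref{main}(2), it is $\delta,\delta^+,\delta^{++}$.
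\end{proof}

\section{Questions and open problems}

The boundedness property (\ref{bounded}) depends on the regularity of $\delta$, so the following case is not covered.

\medskip
\noindent\textbf{Question 1.} Suppose $\delta$ is a singular Suslin cardinal of uncountable cofinality. Is $\cof(\delta^{+n})=\cof(\delta^{++})$ for all $n\geq2$?

\medskip
\noindent\textbf{Question 2.} Is $\cof(\rho^{+++})=\cof(\rho^{++})$ for every infinite cardinal $\rho<\Theta$?

\medskip
\noindent A positive answer to Question 2 would show that there are no four consecutive regular cardinals below $\Theta$. By Theorem \ref{computation}, it would be enough to represent every infinite limit cardinal below $\Theta$ as the ordinal $\kappa_0$ of a Kunen system.

\begin{thebibliography}{99}
\bibitem{AJL} A. W. Apter, S. C. Jackson and B. L\"owe, Cofinality and measurability of the first three uncountable cardinals, \emph{Trans. Amer. Math. Soc.} 365 (2013), 59--98.
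\bibitem{GS} G. Goldberg and G. Sargsyan, Measures in Nairian models, I, arXiv:2610.19088.
\bibitem{Delta5} S. Jackson, A computation of $\boldsymbol{\delta}^1_5$, \emph{Mem. Amer. Math. Soc.} 140 (1999), no. 670.
\bibitem{Handbook} S. Jackson, Structural consequences of AD, in \emph{Handbook of Set Theory}, Springer, 2010, 1753--1876.
\bibitem{JSS} S. Jackson, G. Sargsyan and J. Steel, Suslin cardinals and cutpoints in mouse limits, arXiv:2207.04042.
\bibitem{Kechris} A. S. Kechris, AD and projective ordinals, in \emph{Cabal Seminar 76--77}, Lecture Notes in Math. 689, Springer, 1978, 91--132.
\bibitem{KKMW} A. S. Kechris, E. M. Kleinberg, Y. N. Moschovakis and W. H. Woodin, The axiom of determinacy, strong partition properties and nonsingular measures, in \emph{Cabal Seminar 77--79}, Lecture Notes in Math. 839, Springer, 1981.
\bibitem{Kleinberg} E. M. Kleinberg, \emph{Infinitary Combinatorics and the Axiom of Determinateness}, Lecture Notes in Math. 612, Springer, 1977.
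\bibitem{Moschovakis} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.
\bibitem{Sargsyan} G. Sargsyan, An inner model proof of the strong partition property of $\boldsymbol{\delta}^2_1$, arXiv:1206.2713.
\bibitem{Steel} J. R. Steel, Closure properties of pointclasses, in \emph{Cabal Seminar 77--79}, Lecture Notes in Math. 839, Springer, 1981.
\end{thebibliography}
\end{document}
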